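\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\g}{\mathfrak g}

\begin{document}

\title{The Classification of Multivalued Formal and Algebraic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the classification problem for $n$-valued formal groups over fields of characteristic zero or $p>n$. These groups arose in complex cobordism, where they accompany the main one-dimensional representations of the Landweber--Novikov algebra. We prove that each of them, of any dimension and commutative or not, is a multiple of the quotient of an ordinary formal group by a finite group of automorphisms, after an extension of the field. The bound on $p$ is sharp. We prove the global counterpart: every $n$-valued group on an irreducible complex space or complex quasi-projective variety is a multiple of a group of double cosets. As applications, we list the multivalued formal groups in terms of Lie algebras, reflection groups and heights, we list the multivalued groups on curves, and we show that in dimension one and characteristic zero the examples from cobordism are universal.
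\end{abstract}

\tableofcontents

\section{Introduction. Complex cobordism and multivalued groups}

Let $\Lambda=\Omega^*_U$ be the complex cobordism ring, $S$ the Landweber--Novikov algebra, and $g(x)$ the logarithm of the formal group of geometric cobordism elements. Botvinnik, Buchstaber, Novikov and Yuzvinsky \cite{BBNY} ask for the one-dimensional representations of $S$. These are the actions of $S$ on a ring such as $\Lambda[[u]]$ that obey the Cartan formula. Their main series of examples, defined over localizations of $\Lambda$, is
\begin{equation}\label{um}
u_m=\prod_{j=0}^{m-1}g^{-1}(\varepsilon^jg(x)),\qquad \varepsilon=e^{2\pi i/m}.
\end{equation}
For $m>1$ the class $u_m$ of a tensor product of line bundles is not a series in the classes $u_m$ of the factors. It is one of the $m$ roots of a polynomial whose coefficients are such series. This observation of Buchstaber and Novikov \cite{BN} was the origin of multivalued groups. It raises the question whether there are multivalued groups of an essentially different kind.

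We write the points of the symmetric power $\Sym^nX$ as multisets $[z_1,\dots,z_n]$.

\begin{Definition}
An \emph{$n$-valued multiplication} on $X$ with unit $e$ is a morphism $X\times X\to\Sym^nX$, $(x,y)\mapsto x*y$, such that
$$
(x*y)*w=x*(y*w)\ \mbox{ in }\Sym^{n^2}X,\qquad e*x=x*e=[x,\dots,x].
$$
If $X=\operatorname{Spf}k[[x_1,\dots,x_d]]$ and $e=0$, it is called an \emph{$n$-valued formal group} of dimension $d$ over $k$. If $X$ is a complex space or a variety, it is called an \emph{$n$-valued group} provided that for every $y$ there is a point $\bar y$ with $e\in y*\bar y$.
\end{Definition}

Commutativity is not assumed, and our axiom on inverses is weaker than the usual one.

\medskip\noindent
{\bf Examples} (see \cite{BR}, \cite{B06}).

(1) Repeating every value $r$ times gives the \emph{$r$-fold multiple} of a multivalued group.

(2) Let $W$ be a finite group of automorphisms of a group $G$, and let $\pi:G\to G/W$ be the projection. The \emph{coset group} $G/W$ has the multiplication
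\begin{equation}\label{coset}
\pi(a)*\pi(b)=[\,\pi(a\,w(b)):w\in W\,].
\end{equation}
If $G$ is a formal group and $G/W$ is smooth, this is a $|W|$-valued formal group. The class $u_m$ corresponds to the group $W=\mu_m$ of $m$-th roots of unity.

(3) Let $K$ be a finite subgroup of a group $H$. The \emph{double coset group} $K\backslash H/K$ has the multiplication $KaK*KbK=[\,Ka\kappa bK:\kappa\in K\,]$.

\medskip\noindent
{\bf Problem.} Classify the $n$-valued formal groups and the $n$-valued groups on irreducible varieties. Do the three constructions above give all of them?

\medskip
Two-valued formal groups of dimension one were classified by Buchstaber \cite{B75}. Kholodov \cite{Kh} developed the one-dimensional theory for general $n$, in particular for the groups of cyclic type. Algebraic multivalued groups appear in integrable dynamics \cite{BV}, and classes of such laws on the line have been described for small $n$ (see \cite{BGR}, \cite{BK}). Involutive commutative two-valued groups are classified in \cite{BVG}. To our knowledge the Problem has remained open for general $n$ and $d$.

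We answer it in the affirmative for formal groups in characteristic zero or $p>n$ (Theorem \ref{th1}), and for irreducible complex spaces and varieties (Theorem \ref{th2}). Section 3 turns these theorems into explicit lists and returns to cobordism. We do not classify the representations of $S$ that carry no group law, nor the formal laws over rings with nilpotents.

The first step of the proof is an old idea. Generalized associativity forces quasigroups to come from a group \cite{ABH}. In algebraic geometry this principle takes the form of Weil's theorem on birational group laws \cite{We} and Hrushovski's group configuration (see \cite{ES}). It produces a group near a general point, or up to a finite correspondence. The new step is Lemma \ref{chart}, which recovers the multivalued group exactly at the points where its values collide, above all at the unit. The passage from local to global is the usual continuation argument for geometric structures.

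The \emph{graph} of a multiplication is the reduced space
$$
Z=\{(x,y,z):z\in x*y\}.
$$
It is the image of the pull-back of $X^n\to\Sym^nX$ to $X\times X$. This pull-back is finite over $X\times X$, and the symmetric group is transitive on its fibres. So if $X$ is irreducible of dimension $d$, every irreducible component of $Z$ has dimension $2d$ and maps onto $X\times X$. By the unit axiom, every component contains all the points $(x,e,x)$ and $(e,y,y)$.

\begin{Definition}
A multiplication is \emph{separable} if the three projections of $Z$ to $X\times X$, given by $(x,y)$, $(y,z)$ and $(x,z)$, are generically \'etale on every component.
\end{Definition}

Multiples of coset groups are separable.

\begin{Lemma}\label{sep}
An $n$-valued multiplication on an irreducible complex space is separable. So is an $n$-valued formal group over an algebraically closed field of characteristic zero or $p>n$.
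\end{Lemma}

\begin{proof}
The point $(x,e,x)$ is isolated in its fibre for the projection $(y,z)$. Hence this projection is generically finite on every component, and so is $(x,z)$. This suffices in characteristic zero.

Let $p>n$, and let $D$ be the coordinate ring of a component. Each coordinate of $z$ satisfies an equation of degree $n$ over $k[[x,y]]$. So $D$ is separable over $k[[x,y]]$, and its degree is at most $n$. The only minimal prime of $(y)$ in $D$ is $(y,z-x)$. The associativity formula for multiplicities \cite[(24.7)]{Na} then shows that the systems of parameters $(y,x)$ and $(y,z)$ have the same multiplicity. These multiplicities are the degrees of $D$ over $k[[x,y]]$ and $k[[y,z]]$. Thus the second degree is less than $p$, and the extension is separable. The projection $(x,z)$ is treated in the same way.
\end{proof}

\noindent
{\bf Example.} In characteristic $p$, let $(a,b,c)*(a',b',c')$ consist of $p$ copies of the point
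$$
\bigl(a+a',\ b+b',\ c+c'+(ab')^{1/p}\bigr).
$$
A symmetric function of $p$ equal points is a function of the $p$-th powers of their coordinates, so this is a morphism. It is associative because $(ab')^{1/p}$ is biadditive. We obtain a $p$-valued formal group that is not separable, and hence is not a multiple of a coset group. Thus the bound $p>n$ cannot be improved.

\section{Local groups and coset structures}

In this section $X$ is a reduced irreducible analytic space of dimension $d\ge1$ over a field $\Omega$, with a separable $n$-valued multiplication. We treat two cases together.
\begin{enumerate}
\item[(a)] $\Omega=\C$, and $X$ has a countable topology.
\item[(b)] $\Omega$ is the completed algebraic closure of $k((\tau))$, and $X$ is the open unit polydisc. The multiplication comes from a separable $n$-valued formal group over an algebraically closed field $k$. Its series converge on $X\times X$ because the absolute value is trivial on $k$.
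\end{enumerate}
Points are taken over $\Omega$, and the topology is defined by the absolute value. We use the implicit function theorem, the local theory of finite maps and irreducible components, and the \emph{identity theorem}: a closed analytic subset of an irreducible space that contains a nonempty open set is the whole space. These hold in both cases (see \cite{Ab}, \cite{Co}). Irreducible germs are always represented by small irreducible sets.

There is a nowhere dense closed analytic set $\Sigma\subset X\times X$ off which $x$, $y$ and all $z\in x*y$ are smooth points of $X$ and the three projections of $Z$ are \'etale. We call $(x,y)$, and the points $(x,y,z)\in Z$ over it, \emph{good} if $(x,y)\notin\Sigma$. Near a good point, $Z$ is the graph of an analytic map $f$ that is invertible in each variable. We call $f$ a \emph{branch}. It defines an operation on the germ $(X,z)$, with two-sided unit $z$, by the rule
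\begin{equation}\label{loop}
f(x',y)\circ f(x,y')=f(x',y').
\end{equation}
Let $X^\circ$ be the set of third coordinates of good points. It is open because branches are submersions. It is dense because $(z,e,z)\in Z$ for every $z$ and good points are dense in $Z$.

\begin{Lemma}\label{local}
The operation {\rm(\ref{loop})} is associative and depends only on $z$. It therefore defines an analytic local group $G_z$ for every $z\in X^\circ$. These groups have the following properties.
\begin{enumerate}
\item[{\rm(i)}] If $(x,y,z)$ is good and $x,y\in X^\circ$, then $f(\cdot,y):G_x\to G_z$ and $f(x,\cdot):G_y\to G_z$ are isomorphisms.
\item[{\rm(ii)}] For $z'$ near $z$, the product of $z_1$ and $z_2$ in $G_{z'}$ is $z_1z'^{-1}z_2$, computed in $G_z$.
\end{enumerate}
All the groups $G_z$ are isomorphic.
\end{Lemma}

\begin{proof}
Call $(x,y,w)$ \emph{regular} if the pairs $(x,y)$, $(y,w)$, $(u,w)$ and $(x,v)$ are good for all $u\in x*y$ and $v\in y*w$. Regular triples form a dense open set. Near a regular triple, associativity says that two finite unions of graphs coincide. So every composite of branches of either shape enters an identity
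\begin{equation}\label{four}
F(x',y',w')=f_1(f_2(x',y'),w')=f_3(x',f_4(y',w')).
\end{equation}
Put $u=f_2(x,y)$, $v=f_4(y,w)$ and $z=F(x,y,w)$. Identify the germs of $X$ at $x,y,w,u,v$ with the germ at $z$ by the maps
$$
F(\cdot,y,w),\quad F(x,\cdot,w),\quad F(x,y,\cdot),\quad f_1(\cdot,w),\quad f_3(x,\cdot).
$$
Each $f_i$ then becomes its own operation (\ref{loop}), transported to $(X,z)$, and each has the unit $z$. In (\ref{four}) set $w'$, $x'$ and $y'$ in turn equal to the unit. This gives $f_2=f_3$, $f_1=f_4$ and $f_1=f_3$. So the four operations coincide, and (\ref{four}) says that they are associative. In particular:
\begin{itemize}
\item $f_1(\cdot,w)$ carries the operation of $(x,y,u)$ to that of $(u,w,z)$;
\item $f_3(x,\cdot)$ carries the operation of $(y,w,v)$ to that of $(x,v,z)$.
\end{itemize}

The Taylor coefficients of (\ref{loop}) depend analytically on the good point. So identities between them extend from a dense set, and (\ref{loop}) is associative at every good point.

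Consider pairs of good points $(x_1,y_1,u)$, $(x_2,y_2,u)$ with the same third coordinate. They form a manifold whose two projections to $Z$ are submersions. After a small move in this manifold, we may choose $w$ so that both triples $(x_i,y_i,w)$ are regular. Both operations are then pulled back by $f_1(\cdot,w)$ from a single operation, so they agree. By continuity they agree for all pairs. Property (i) follows from the two displayed statements, again by continuity.

For (ii), use $f(\cdot,y)$ and $f(x,\cdot)$ as coordinates, so that $f(a,b)=ab$ in $G_z$. At the nearby good point $(a,b,ab)$, the operation (\ref{loop}) sends $z_1=a'b$ and $z_2=ab'$ to $a'b'=z_1(ab)^{-1}z_2$.

By (ii) the isomorphism class of $G_z$ is locally constant. By (i) it is the same at $x$ and $y$ for a dense set of pairs $(x,y)$. So it is constant.
\end{proof}

We give any analytic local group the multiplication $z_1a^{-1}z_2$ at a point $a$ near $1$. A local isomorphism between open subsets of local groups or of $X^\circ$ is called \emph{affine} if it respects the multiplications at every point. In group coordinates an affine map satisfies
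$$
\phi(hb)=\alpha(h)\phi(b),\qquad \phi(bh)=\phi(b)\beta(h)
$$
for $h$ near $1$, where $\alpha$ and $\beta$ are isomorphisms of local groups. By (\ref{loop}) and Lemma \ref{local}, a branch near a good pair in $X^\circ\times X^\circ$ is affine in each variable and satisfies
\begin{equation}\label{branch}
f(hx,yl)=\alpha(h)\,f(x,y)\,\beta(l),
\end{equation}
with $\alpha$ and $\beta$ independent of $x$ and $y$.

\begin{Definition}
A \emph{chart} at a point $y\in X$ is a finite germ $\chi:(G,1)\to(X,y)$ that is affine on a dense open subset, where $G$ is a local group of dimension $d$.
\end{Definition}

\begin{Lemma}\label{rigid}
Let $\chi:G\to X$ and $\chi':G'\to X$ be charts at the same point. Then every $d$-dimensional component of the germ $G\times_XG'$ at $(1,1)$ is the graph of an isomorphism $G\to G'$.
\end{Lemma}

\begin{proof}
Such a component $C$ is finite and open over $G$ and over $G'$. So near some point it is the graph of an affine map. There is then an isomorphism $\alpha$ such that $(hb,\alpha(h)b')\in C$ for $h$ near $1$ and $(b,b')$ in a nonempty open subset of $C$. Apply the identity theorem to the product of $C$ and a small ball in $G$. We see that the same holds at $(b,b')=(1,1)$. Hence $C$ contains the graph of $\alpha$, and the two have the same dimension.
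\end{proof}

Now we show that a general translation unfolds a special point of $X$ into a local group.

\begin{Lemma}\label{chart}
Let $y_0\in X$, $x_0\in X^\circ$ and $z_0\in(x_0*y_0)\cap X^\circ$. Suppose that for $x$ near $x_0$ the multiset $x*y_0$ has only one distinct point near $z_0$. Then the germs of $X$ at $x_0$ and $z_0$ can be identified with $G=G_{x_0}$ in such a way that the following holds.
\begin{enumerate}
\item[{\rm(i)}] There is a chart $\pi:G\to X$ at $y_0$ such that, for $(x,y)$ near $(x_0,y_0)$, the points of $x*y$ near $z_0$ are exactly the points $xb$ with $\pi(b)=y$.
\item[{\rm(ii)}] The map $\pi$ identifies $(X,y_0)$ with $G/W$ for a finite group $W\subset\Aut G$.
\item[{\rm(iii)}] Every chart at $y_0$ is the composite of $\pi$ and an isomorphism of local groups.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $C$ be a component of the germ of $Z$ at $(x_0,y_0,z_0)$. It contains good points with $y\in X^\circ$. Near such a point, (\ref{branch}) gives an isomorphism $\alpha:G_{x_0}\to G_{z_0}$ with
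\begin{equation}\label{invar}
(hx,\,y,\,\alpha(h)z)\in Z\qquad\mbox{for }(x,y,z)\in C\mbox{ and $h$ near }1.
\end{equation}
This formula involves only the local groups at $x_0$ and $z_0$, so it makes sense on all of $C$. By the identity theorem it holds on all of $C$. At the base point it says that $\alpha(h)\in h*y_0$. By hypothesis this determines $\alpha$, which is therefore the same for all components.

Identify $G_{z_0}$ with $G$ by $\alpha$. Then (\ref{invar}) says that the germ of $Z$ is
$$
\{(x,y,xb):x\in G,\ (y,b)\in Y\},\qquad Y=\{(y,b):b\in x_0*y\}.
$$
Here $Y$ has pure dimension $d$. It is finite over $(X,y_0)$, and it maps onto this germ because the values of $x_0*y$ move continuously with $y$.

We claim that the projection $Y\to G$ is injective. Let $(y,b)$ and $(y',b)$ lie in $Y$. Then $xb$ belongs to both $x*y$ and $x*y'$ for all $x$ near $x_0$. The set
$$
\{x\in X:\ x*y\mbox{ and }x*y'\mbox{ have a common point}\}
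$$
is closed and analytic, being the image of a closed analytic set under a finite map. It contains an open set, so it is all of $X$. Taking $x=e$ gives $y=y'$.

Thus $Y\to G$ is a finite injective germ, and each component of $Y$ maps onto $G$. By separability the map is generically \'etale. It is therefore birational, and it is an isomorphism because $G$ is smooth. So $Y$ is the graph of a finite surjective germ $\pi:G\to X$. On a dense open set, $\pi$ is inverse to a map $y\mapsto x^{-1}f(x,y)$, which is affine. This proves (i).

Let $W=\{w\in\Aut G:\pi w=\pi\}$. This group is finite, and by Lemma \ref{rigid} it is transitive on the general fibres of $\pi$. Hence $G/W\to X$ is finite and birational. In case (b) it is an isomorphism because $X$ is smooth.

In case (a), let $\varphi$ be a $W$-invariant germ of a function on $G$. Let $m$ be the multiplicity of $z_0$ in $x_0*y_0$. The sum of the values of $\varphi$ at the $m$ points of $x_0*y$ near $z_0$ is a holomorphic function of $y\in X$. By (i), its pull-back under $\pi$ is $m\varphi$. So $\varphi$ comes from $X$, and (ii) follows.

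Finally, $X$ is irreducible at $y_0$, so every chart at $y_0$ is surjective. Its fibre product with $\pi$ then has a component of dimension $d$, and Lemma \ref{rigid} gives (iii).
\end{proof}

\begin{Lemma}\label{unit}
There is a chart $\pi:G\to G/W=(X,e)$ such that $n=r|W|$ for an integer $r$, and $\pi(a)*\pi(b)$ is the $r$-fold multiple of {\rm(\ref{coset})}.
\end{Lemma}

\begin{proof}
Apply Lemma \ref{chart} with $y_0=e$ and $z_0=x_0$, where $x_0$ is any point of $X^\circ$. For $y$ near $e$, all $n$ points of $x*y$ are near $x$. The germ of $Z$ is isomorphic to $G\times G$ and so is irreducible. Hence its general points have a common multiplicity $r$. Writing multisets additively, we get
\begin{equation}\label{action}
x*\pi(b)=r\sum_{w\in W}[\,x\,w(b)\,]
\end{equation}
for general $x$ and $b$, and for all $x$ and $b$ by continuity. In particular $n=r|W|$. Associativity gives
$$
x_0*(\pi(a)*\pi(b))=(x_0*\pi(a))*\pi(b)=r^2\sum_{w,w'\in W}[\,w(a)w'(b)\,].
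$$
Apply $\pi$ to every point of both sides. By (\ref{action}), $\pi$ takes $x_0*y$ to $n[y]$. Therefore
$$
n\,\bigl(\pi(a)*\pi(b)\bigr)=r^2|W|\sum_{w\in W}[\,\pi(a\,w(b))\,].
$$
Dividing the multiplicities by $n$ finishes the proof.
\end{proof}

\begin{Theorem}\label{th1}
Let $k$ be an uncountable algebraically closed field. Every separable $n$-valued formal group over $k$ is the $r$-fold multiple of a coset group $G/W$. Here $G$ is a formal group over $k$, $W$ is a finite group of automorphisms of $G$, and $n=r|W|$. The pair $(G,W)$ is unique up to isomorphism.

If the characteristic of $k$ is zero or greater than $n$, this describes all $n$-valued formal groups over $k$.
\end{Theorem}

\begin{proof}
Lemma \ref{unit}, in case (b), gives the required presentation over $\Omega$. The given law is defined over a countable subfield $k_0\subset k$. The coefficients of the group law of $G$, of the elements of $W$ and of $\pi$ generate a countable extension of $k_0$. This extension embeds in $k$ over $k_0$. The presentation amounts to identities of power series and to the statement that $\pi$ is finite of degree $|W|$. These survive the embedding.

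Let $\pi:G\to X$ and $\pi':G'\to X$ be two presentations over $k$. Their series converge on polydiscs over $\Omega$. Read through $\pi$, the branches are the maps $(a,b)\mapsto a\,w(b)$, and the operations (\ref{loop}) are the translates of the law of $G$. So $\pi$ is a chart, and likewise $\pi'$. By Lemma \ref{chart}(iii), $\pi=\pi'\gamma$ for an isomorphism $\gamma$ over $\Omega$. There are only $|W|$ formal isomorphisms with this property, and $\Aut(\Omega/k)$ permutes them. So the coefficients of $\gamma$ lie in $k$. Clearly $\gamma$ carries $W$ to $W'$.

The last assertion follows from Lemma \ref{sep}.
\end{proof}

Over an arbitrary field, the theorem applies after an extension of scalars.

For the rest of this section we are in case (a), and $X$ is an $n$-valued group.

\begin{Lemma}\label{every}
Lemma \ref{chart} applies at every point $y_0\in X$.
\end{Lemma}

\begin{proof}
Call a subset of $X$ \emph{thin} if it lies in a countable union of locally closed submanifolds of dimension less than $d$. The set $B=X\setminus X^\circ$ is thin. Indeed, the fibre of the third projection $Z\to X$ over a point of $B$ is nonempty and has dimension at least $d$. It lies in the set of points that are not good, which has dimension less than $2d$. Stratifying that set by the rank of the projection proves the claim.

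The union $B*\bar y_0$ of the multisets $z*\bar y_0$, $z\in B$, is then thin as well. So is the set of $x$ at which the number of distinct points of $x*y_0$ is not maximal. Choose $x_0$ outside these three sets. Since $e\in y_0*\bar y_0$, we have $x_0\in(x_0*y_0)*\bar y_0$. So $x_0\in z_0*\bar y_0$ for some $z_0\in x_0*y_0$. This $z_0$ is not in $B$, because $x_0\notin B*\bar y_0$.
\end{proof}

Now let $G$ be the simply connected complex Lie group with local group $G_z$. Isomorphisms of local groups extend to automorphisms of $G$. A germ $\chi:(G,a_0)\to X$ will be called a chart if $b\mapsto\chi(a_0b)$ is one. The germs of a chart at nearby points are again charts. By Lemmas \ref{chart} and \ref{every}, two charts at the same point of $X$ differ by an \emph{affine transformation} of $G$, that is, by the composite of an automorphism and a translation.

\begin{Lemma}\label{extend}
The chart $\pi$ of Lemma \ref{unit} extends to a holomorphic map $\pi:G\to X$ all of whose germs are charts.
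\end{Lemma}

\begin{proof}
Let $U$ be a small simply connected neighbourhood of $1$ on which $\pi$ is defined. Call a chart $\chi$ at $a_0\in G$ \emph{adapted} if
$$
\chi(ab)\in\chi(a)*\pi(b)\qquad\mbox{for $(a,b)$ near $(a_0,1)$}.
$$
By Lemma \ref{unit}, $\pi$ is adapted at $1$. We show that every adapted chart at $a_0$ extends to $a_0U$.

Take $b_0\in U$, a point $z_0\in\chi(a_0)*\pi(b_0)$ and a chart $\chi_0:(G,1)\to(X,z_0)$. Consider the germ at $(a_0,b_0,1)$ of the set
$$
\{(a,b,c):\chi_0(c)\in\chi(a)*\pi(b)\}.
$$
Let $C$ be one of its components of dimension $2d$. Near a general point, $C$ is the graph of a branch. By (\ref{branch}) and the identity theorem, $C$ is invariant under the maps $(a,b,c)\mapsto(ha,bl,\alpha(h)c\,\beta(l))$ for certain $\alpha,\beta\in\Aut G$. Hence $C$ is the graph of
$$
c=\alpha(aa_0^{-1})\,\beta(b_0^{-1}b).
$$
These finitely many graphs give all the values of $\chi(a)*\pi(b)$ near $z_0$ for general $(a,b)$, and so for all $(a,b)$ by continuity.

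Put $a=a_0$. We see that the multivalued function $b\mapsto\chi(a_0)*\pi(b)$ is locally a finite union of charts. So the germs of its holomorphic selections form a covering of $U$, and each selection extends over $U$. Since $\chi$ is adapted, $b\mapsto\chi(a_0b)$ is a selection near $1$. This extends $\chi$ to $a_0U$. All germs of the extension are charts, and they are adapted by the identity theorem.

The neighbourhood $U$ does not depend on $a_0$ or $\chi$. Therefore the space of germs of adapted charts is a covering of $G$. It is trivial because $G$ is simply connected. The sheet through $\pi$ is the required extension.
\end{proof}

\begin{Theorem}\label{th2}
Every $n$-valued group on a reduced irreducible complex space $X$ with countable topology is the $r$-fold multiple of a double coset group $K\backslash H/K$, with $n=r|K|$. Here $H$ is a complex Lie group, and $K$ is a finite subgroup that meets every component of $H$ and acts faithfully by conjugation on the identity component $H^0$. The pair $(H,K)$ is unique up to isomorphism.

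If $X$ is a quasi-projective variety and the multiplication is algebraic, then $H$ is an algebraic group and $X\cong K\backslash H/K$ as a variety.
\end{Theorem}

\begin{proof}
The case $d=0$ is trivial. Let $\pi:G\to X$ be as in Lemma \ref{extend}. By the identity theorem, the formula of Lemma \ref{unit} holds on all of $G\times G$.

The map $\pi$ is open. Let $y$ be in the closure of its image, and let $\chi$ be a chart at $y$ with connected domain. The image of $\chi$ meets that of $\pi$. So $\chi=\pi\gamma$ on an open set for some affine transformation $\gamma$, and hence on the whole domain. Thus $y\in\pi(G)$, and $\pi$ is surjective.

Let $\Gamma$ be the group of affine transformations with $\pi\gamma=\pi$. The same argument shows that $\Gamma$ is transitive on the fibres of $\pi$. By Lemma \ref{chart}(ii), $\pi$ is locally the quotient by a finite stabilizer. So $X=G/\Gamma$, and the stabilizer of $1$ is $W$.

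Put $N=\pi^{-1}(e)$. For $c\in N$, the unit axiom and (\ref{coset}) give
$$
\pi(ac)=\pi(a)=\pi(ca)\qquad\mbox{for all }a\in G.
$$
It follows that $N$ is a discrete $W$-invariant subgroup, that $\Gamma$ consists of the maps $a\mapsto w(a)c$ with $w\in W$ and $c\in N$, and that $\Ad c\in W$ for $c\in N$. The kernel $N_0$ of $\Ad:N\to W$ is central in $G$. Put
$$
H^0=G/N_0,\qquad \bar N=N/N_0,\qquad
H=(H^0\rtimes W)\big/\{(c^{-1},\Ad c):c\in\bar N\}.
$$
The set in braces is a finite subgroup that centralizes $H^0$ and is normalized by $W$, so it is normal. Both $H^0$ and $W$ embed in $H$. Let $K$ be the image of $W$. Then $H=H^0K$ and $H^0\cap K=\bar N$. Therefore
$$
K\backslash H/K=H^0/(\bar N\rtimes W)=G/\Gamma=X.
$$
If $\kappa\in K$ corresponds to $w$, then $Ka\kappa bK=Ka\,w(b)K$. So the double coset multiplication is (\ref{coset}).

Conversely, let $(H,K)$ be any pair as in the theorem. The map from the universal cover of $H^0$ to $X$ is a chart at $e$, and the construction above recovers $(H,K)$ from it. Uniqueness thus follows from Lemma \ref{chart}(iii).

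Suppose that $X$ and the multiplication are algebraic. We may take $\Sigma$ algebraic, and then $X^\circ$ contains a nonempty Zariski open set. The finite map $\bar\pi:H^0\to X$ is unramified over $X^\circ$, since every chart at a point of $X^\circ$ is a local isomorphism. By the Riemann existence theorem \cite[XII.5.1]{SGA}, the covering over this Zariski open set is algebraic. The normalization of $X$ in it makes $H^0$ an algebraic variety, finite over $X$.

The graph of the multiplication of $H^0$ is an irreducible component of the algebraic set $\{(a,b,c):\bar\pi(c)\in\bar\pi(a)*\bar\pi(b)\}$. The graph of an element of $W$ is a component of $H^0\times_XH^0$. So these maps are algebraic, and so is the inversion, whose graph is $\{ab=1\}$. This proves the theorem.
\end{proof}

\section{Examples from geometry and cobordism theory}

We first make Theorem \ref{th1} explicit in characteristic zero. A \emph{reflection} is a linear map of finite order whose fixed subspace is a hyperplane. The irreducible finite reflection groups are listed in \cite{ST}.

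\begin{Corollary}\label{c1}
Let $k$ be an uncountable algebraically closed field of characteristic zero. Up to multiples, the multivalued formal groups over $k$ correspond bijectively to the isomorphism classes of the following data:
\begin{itemize}
\item a finite-dimensional Lie algebra $\g_0$;
\item a finite unordered family of irreducible reflection groups $W_i\subset GL(V_i)$;
\item a character $\lambda_i:\g_0\to k$ for each $i$.
\end{itemize}
The group is $G/W$, where $W=\prod W_i$ and $G$ has the Lie algebra $\g_0\ltimes\bigoplus V_i$. Here $\bigoplus V_i$ is abelian and $\g_0$ acts on $V_i$ by $\lambda_i$.
\end{Corollary}

\begin{proof}
A pair $(G,W)$ is the same as a Lie algebra $\g$ with a finite group of automorphisms. By the Chevalley--Shephard--Todd theorem, $G/W$ is smooth if and only if $W$ is generated by reflections.

Let $s\in W$ be a reflection, and let $v$ be an eigenvector with eigenvalue different from $1$. Then $\g=\g^s\oplus kv$ and $[\g^s,v]\subset kv$, so the line $kv$ is an ideal. Distinct one-dimensional ideals commute. Hence these lines span an abelian ideal $V$, complementary to the subalgebra $\g_0=\g^W$.

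Write $W=\prod W_i$ and $V=\bigoplus V_i$ with irreducible factors. The $W$-modules $V_i$ are pairwise non-isomorphic, and the action of $\g_0$ commutes with $W$. By Schur's lemma, $\g_0$ acts on each $V_i$ by a character. The converse is clear.
\end{proof}

The \emph{elementary} $m$-valued formal group is the quotient of the additive group by $\mu_m$:
\begin{equation}\label{elem}
t_1*t_2=\bigl[\,(t_1^{1/m}+\zeta t_2^{1/m})^m:\zeta\in\mu_m\,\bigr].
\end{equation}
Part (i) of the next statement overlaps with \cite{B75} and \cite{Kh} in the cases treated there.

\begin{Corollary}\label{c2}
Consider $n$-valued formal groups of dimension one over a field $k$.
\begin{enumerate}
\item[{\rm(i)}] Let $k$ have characteristic zero. For each such group there are a unique $m\mid n$ and a unique series $t=B(u)=u+\cdots$ over $k$ that transforms it into a multiple of {\rm(\ref{elem})}.
\item[{\rm(ii)}] Let $k$ be uncountable and algebraically closed, of characteristic $p$. The separable groups are classified by a height $1\le h\le\infty$ and a conjugacy class of finite subgroups, of order dividing $n$, in the automorphism group of the formal group of height $h$.
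\item[{\rm(iii)}] If moreover $p>n$, then all the groups are classified by the pairs $(m,h)$ such that $m\mid n$ and either $h=\infty$ or $m\mid p^h-1$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(i) Over a large algebraically closed field $k'\supset k$, the group $G$ is additive with coordinate $\ell$, and $W=\mu_m$. So $\pi$ is a series in $\ell^m$, unique up to rescaling $\ell$. Normalize it so that $\pi(\ell)=B^{-1}(\ell^m)$ with $B(u)=u+\cdots$. Then $B$ is unique, and so it is fixed by $\Aut(k'/k)$.

(ii) One-dimensional formal groups over $k$ are classified by their heights \cite{La}. In dimension one the quotient $G/W$ is always smooth.

(iii) The order $m$ of $W$ is prime to $p$, so $W$ acts faithfully on the tangent line. For finite $h$, the automorphism group is an extension of $\mathbb F_{p^h}^\times$ by a pro-$p$ group. It therefore has a subgroup of order $m$ exactly when $m\mid p^h-1$, and this subgroup is unique up to conjugacy. For $h=\infty$, averaging gives an additive coordinate in which $W$ acts linearly.
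\end{proof}

Thus in finite height the separable multivalued formal groups of dimension one correspond to the finite subgroups of the Morava stabilizer groups.

\begin{Corollary}\label{c3}
Let $X$ be an irreducible $n$-valued group as in Theorem \ref{th2}.
\begin{enumerate}
\item[{\rm(i)}] If $X$ is commutative, it is a multiple of a coset group of a connected commutative group.
\item[{\rm(ii)}] If $X$ is compact, it is a multiple of a coset group of a complex torus.
\item[{\rm(iii)}] If $X$ is a curve, it is a multiple of one of the groups
$$
\C/\mu_m\ \ (m\ge1),\qquad \C^*,\qquad \C^*/(z\sim z^{-1}),\qquad E,\qquad E/\mu_m\ \ (m=2,3,4,6),
$$
where $E$ is an elliptic curve, with an automorphism of order $m$ in the last case. In particular, the last family gives all the multivalued groups on $\C P^1$.
\end{enumerate}
\end{Corollary}

\begin{proof}
If $X$ is commutative, the operations (\ref{loop}) at $(x,y,z)$ and $(y,x,z)$ are opposite to each other. They are equal by Lemma \ref{local}, so $H^0$ is commutative. If $X$ is compact, then $H^0$ is a compact connected complex Lie group, hence a torus. If $d=1$, then $H^0$ is $\C$, $\C^*$ or an elliptic curve. In all three cases $K\cap H^0$ is trivial, because $K$ acts faithfully on $H^0$. So $X=H^0/K$.
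\end{proof}

We return to cobordism. The class (\ref{um}) is a series in $g(x)^m$ with leading coefficient $(-1)^{m-1}$. It is therefore a coordinate on an $m$-valued formal group over $\Lambda\otimes\Q$. The next statement is a rational multivalued analogue of Quillen's theorem on the universality of the formal group of cobordism.

\begin{Corollary}\label{c4}
Every one-dimensional $n$-valued formal group law over a field $k$ of characteristic zero is a multiple of the image of the law of $u_m$, for some $m\mid n$, under a genus $\Lambda\to k$.
\end{Corollary}

\begin{proof}
Take $m$ and $B$ from Corollary \ref{c2}(i), and write $B^{-1}(t)=t\,c(t)$. The coefficients of $g^{-1}$ freely generate $\Lambda\otimes\Q$. So there is a genus with
$$
g^{-1}(\ell)=\ell\,c(t)^{1/m},\qquad t=(-1)^{m-1}\ell^m.
$$
For this genus, (\ref{um}) gives $u_m=t\,c(t)=B^{-1}(t)$. In the coordinate $t$ the coset law is (\ref{elem}).
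\end{proof}

Finally, we find all the multivalued laws that a one-dimensional representation of $S$ can carry. This extends Lemma 3 of \cite{BBNY}, which characterizes the logarithm $g$ by its invariance under $S$.

\begin{Corollary}\label{c5}
Let $P=\Lambda[[u]]$, $\dim u=2q>0$, be a one-dimensional representation of $S$. There is a unique homogeneous $S$-invariant series $t=u+\cdots$ over $\Lambda\otimes\Q$. Every homogeneous $n$-valued formal group law on $P$ that commutes with $S$ becomes, in the coordinate $t$, a multiple of {\rm(\ref{elem})} for some $m\mid n$.
\end{Corollary}

\begin{proof}
The $S$-module $\Lambda\otimes\Q=S^*\otimes\Q$ is coinduced (see \cite{BBNY}). So its invariants are $\Q$ and its first cohomology vanishes. For degree reasons, $S$ preserves the ideal $(u)$ and fixes $u$ modulo $u^2$. If a series $u+\cdots$ is invariant modulo $u^j$, then the coefficient of $u^j$ in its images under $S$ is a cocycle with values in $\Lambda\otimes\Q$. This cocycle is a coboundary, so $t$ is constructed by induction on $j$. It is unique because $\Lambda\otimes\Q$ has no invariants of negative degree.

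Write the law in the coordinate $t$. The $i$-th elementary symmetric function of its values is an invariant series in $t_1$ and $t_2$. So it has rational coefficients, and for degree reasons it is a form of degree $i$. Thus the law is defined over $\Q$ and is preserved by all rescalings of $t$. The series $B$ of Corollary \ref{c2}(i) is unique, so it commutes with rescalings. Hence $B(t)=t$.
\end{proof}

So for each $m$ and $r$, a representation has exactly one candidate for an invariant law. The law exists precisely when the $r$-fold multiple of (\ref{elem}), rewritten in the coordinate $u$, has its coefficients in $\Lambda$.

\end{document}
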